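# Optimal Staggered Rollouts for Every Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when to start treating each unit in a panel experiment with $T$ periods, if treatment is irreversible and its effect has $\ell$ lags. Xiong, Athey, Bayati and Imbens found the rollout that maximizes the trace of the precision matrix when $T$ exceeds roughly $\ell^2/8$. We solve this problem for every $T\ge \ell+2$ and prove that the solution is unique. We also show that their formula stops being optimal near $T=\ell^2/12$ for even $\ell$ and near $T=\ell^2/24$ for odd $\ell$. We then turn to the three objectives they left open. For $T\ge4\ell$, we give explicit rollouts with efficiency $1-O(\ell/T^2)$ for the A- and D-criteria and $1-O(\ell^3/T^3)$ for the cumulative effect. The trace-optimal rollout attains neither rate, and the exact A-optimal rollout cannot in general be written with radicals. Finally, we show that inference after a precision-guided adaptive experiment needs no sample splitting and no symmetry or boundedness of the errors.

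## 1. Introduction

Many interventions cannot be withdrawn once introduced, and take time to reach their full effect. The experimenter's main decision is then the schedule on which units enter treatment. Xiong et al. (2024), henceforth XABI, optimized this schedule under two-way fixed effects and $\ell$ lagged effects. Their Theorem 3.1 gives sufficient conditions for maximizing the trace of the precision matrix, provided that

$$T>\frac{\ell^3+13\ell^2+7\ell+3}{8\ell}. \tag{1.1}$$

They suggest, on numerical evidence, that this restriction might be relaxed.

**Example 1.1 (A Quarterly Experiment).** A firm records daily outcomes for 90 days, and the effect of a new policy builds up over four weeks. With $\ell=28$, condition (1.1) asks for $T\ge145$. By Proposition 3.1 below, the XABI schedule is optimal for $T\ge109$ but is not optimal for any $56\le T\le100$. The firm's problem therefore needs a different solution.

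### 1.1. Summary of Contributions

**Non-adaptive experiments.** Our main result, Theorem 3.1, removes (1.1). It covers every horizon with at least two usable periods, and its conditions for attaining the optimal bound are necessary as well as sufficient. The new element is that the initial waiting time, fixed at $\lfloor\ell/2\rfloor$ in XABI, depends on $T$.

XABI also list the A-criterion, the D-criterion and the variance of the cumulative effect, and leave these to numerical optimization. Proposition 3.2 shows that the first has no general solution in radicals. Theorems 3.2 and 3.3 give explicit near-optimal solutions for all three when $T\ge4\ell$.

| Objective | Proposed rollout | Its efficiency | Efficiency of the trace-optimal rollout |
|---|---|---|---|
| A and D | uniform entry in periods $\ell+1,\dots,T-\ell+1$ | $1-O(\ell/T^2)$ | at most $1-\frac{\lfloor\ell^2/4\rfloor}{(\ell+1)(T-\ell)}+O(\ell/T^2)$ |
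| Cumulative effect | a share of about $\sqrt{\ell/T}$ never switches, and the rest enter at a constant rate | $1-O(\ell^3/T^3)$ | at most $1-2(\ell/T)^{3/2}+O(\ell^2/T^2)$ |

**Adaptive experiments.** Theorem 4.1 of XABI proves asymptotic normality after adaptive assignment and stopping, using three disjoint samples and bounded symmetric errors. Our Theorem 4.1 shows that a finite fourth moment suffices when the sample is not split. It also recovers their conclusion for split samples, with a finite fourth moment and a zero third moment in place of boundedness and symmetry.

### 1.2. Related Literature

For an effect without lags, optimal stepped wedge allocations were derived by Lawrie et al. (2015), Girling and Hemming (2016) and Li et al. (2018). Watson et al. (2023) survey computational methods. Hybrid designs, in which some units never switch, are optimal under random unit effects in Girling and Hemming (2016). Our cumulative-effect design has that shape, but its non-switching share is caused by the lags and is positive even under fixed effects.

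For effects that vary with exposure time, Kenny et al. (2022) develop the analysis, and Halkiewicz and Alexeev (2026) find numerically that wait-lists improve precision. Basse et al. (2023) study a randomization-based minimax criterion. The closest work is XABI, from which we take the model, the reduction to treated fractions and the idea of covariate balance.

Our main proof applies the comparison principle for discrete obstacle problems. The upper bounds for the other objectives use the duality method of optimal design (Kiefer and Wolfowitz 1960, Pukelsheim 1993). The time-reversal symmetry that we use is known as centrosymmetry (Bowden et al. 2021).

The validity of precision-based stopping goes back to Chow and Robbins (1965). Nordin and Schultzberg (2024) establish it for experiments with sequentially arriving units. We consider a fixed panel whose assignments are also adaptive.

## 2. Panel Experiments and Assumptions

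There are $N$ units and $T$ periods. The variable $z_{it}\in\{-1,+1\}$ equals $+1$ when unit $i$ is treated in period $t$.

**Assumption 2.1 (Irreversible Adoption).** Unit $i$ has an adoption time $A_i\in\{1,\dots,T+1\}$, and $z_{it}=+1$ exactly when $t\ge A_i$.

**Assumption 2.2 (Outcomes).** For $t=\ell+1,\dots,T$,

$$Y_{it}=\alpha_i+\beta_t+\mathbf X_i^\top\boldsymbol\theta_t+\sum_{j=0}^{\ell}\tau_jz_{i,t-j}+\mathbf u_i^\top\mathbf v_t+\varepsilon_{it}.$$

The covariates $\mathbf X_i$ and $\mathbf u_i$ are nonrandom and may be absent. The parameters $\alpha_i,\beta_t,\boldsymbol\theta_t$ are unknown. The $\mathbf v_t$ are i.i.d. with mean zero and covariance $\Sigma_v\succ0$. The $\varepsilon_{it}$ are i.i.d. with mean zero and variance $\sigma^2>0$, and are independent of the $\mathbf v_t$.

We write $n=T-\ell$ and $L=\ell+1$, and assume $n\ge2$, since otherwise the unit effects absorb all the data. Outside Section 4 we take $\ell\ge1$; XABI solve the case $\ell=0$ for every $T$. Let $P=I_n-\mathbf 1\mathbf 1^\top/n$, and let $\operatorname{clip}_c$ denote coordinatewise truncation to $[-c,c]$. A vector is *antisymmetric* if reversing its coordinates changes its sign.

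## 3. Non-Adaptive Experiments

Sections 3.1 and 3.2 set up the optimization problems. Section 3.3 solves the trace problem, and Section 3.4 treats the other objectives. All proofs are in the E-Companion.

### 3.1. Estimation and Precision

We estimate $\boldsymbol\tau=(\tau_0,\dots,\tau_\ell)$ by generalized least squares with the true error covariance. Let $\operatorname{Prec}(A)$ be the information matrix for $\boldsymbol\tau$ under the assignment $A$. It is the inverse of $\operatorname{Var}(\hat{\boldsymbol\tau})$ whenever $\boldsymbol\tau$ is identified.

The *rollout* of an assignment is the vector with entries $\omega_t=N^{-1}\sum_iz_{it}$. It belongs to

$$\Omega=\{\omega:-1\le\omega_1\le\dots\le\omega_T\le1\}.$$

Each $\omega\in\Omega$ describes a random adoption time with distribution function $(1+\omega_t)/2$. Let $Z$ be the associated $n\times L$ matrix with entries $z_{\ell+s-j}$, for $1\le s\le n$ and $0\le j\le\ell$. Define

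$$M(\omega)=\mathbb E\big[(Z-\mathbb EZ)^\top P(Z-\mathbb EZ)\big].$$

Call an assignment *balanced* if, for each $t=2,\dots,T$, the centered covariates $(\mathbf X_i-\bar{\mathbf X},\mathbf u_i-\bar{\mathbf u})$ sum to zero over the units with $A_i=t$.

**Lemma 3.1.** *An assignment with rollout $\omega$ satisfies $\operatorname{Prec}(A)\preceq N\sigma^{-2}M(\omega)$. The two sides are equal, or equivalently have equal traces, if and only if the assignment is balanced.*

### 3.2. Optimization Problems

The four objectives of XABI amount to maximizing

$$\operatorname{tr}M,\qquad \Phi_A(M)=\frac1{\operatorname{tr}M^{-1}},\qquad \Phi_D(M)=(\det M)^{1/L},\qquad \Phi_C(M)=\min_{\mathbf 1^\top x=1}x^\top Mx .$$

Here $\Phi_A=0$ at singular matrices, and $\Phi_C(\operatorname{Prec}(A))$ is the reciprocal of $\operatorname{Var}(\sum_j\hat\tau_j)$. The *efficiency* of a rollout is its objective value divided by the maximum over $\Omega$. By Lemma 3.1, a balanced assignment with that rollout is at least this efficient relative to every other assignment.

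We will use the identity

$$x^\top M(\omega)x=\min_{b\in\mathbb R^n}\mathbb E\|PZx-b\|^2 . \tag{3.1}$$

The right side is a minimum of affine functions of $\omega$. Hence $M$ is matrix concave, and all four objectives are concave on $\Omega$.

### 3.3. Optimal Solutions

Consider the windows $W_j=\{j,\dots,j+n-1\}$ for $j=1,\dots,L$. Let $w_{st}$ be the number of windows containing both $s$ and $t$, and put

$$\Pi_{ts}=\frac{w_{st}}{n\,w_{tt}},\qquad d_t=\frac{(t-L)_+-(n-t)_+}{n},\qquad \lambda_t=\frac{2t-T-1}{n}.$$

The matrix $\Pi$ is stochastic. For each integer $1\le r\le T/2$, let $\omega^{(r)}$ be the unique solution of the linear system

$$\omega_t=\begin{cases}-1,&t\le r,\\ d_t+(\Pi\omega)_t,&r<t\le T-r,\\ 1,&t>T-r.\end{cases} \tag{3.2}$$

**Theorem 3.1 (Optimality Conditions for Every Horizon).** *Suppose Assumptions 2.1 and 2.2 hold, $\ell\ge1$ and $T\ge\ell+2$.*

*(a) The function $\operatorname{tr}M$ has a unique maximizer $\omega^*$ on $\Omega$. It is antisymmetric, and*

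$$\omega_t^*=\max_{1\le r\le T/2}\omega_t^{(r)}\qquad\text{for all }t\le T/2 .$$

*(b) We have $\omega^*=\omega^{(k)}$, where $k=\min\{r:\omega^{(r)}_{r+1}>-1\}$. The rollout increases strictly from period $k$ to period $T+1-k$, and $\omega_t^*=\lambda_t$ whenever $\ell<t\le T-\ell$.*

*(c) Every assignment satisfies $\operatorname{tr}\operatorname{Prec}(A)\le N\sigma^{-2}\operatorname{tr}M(\omega^*)$. Equality holds if and only if it is balanced and has rollout $\omega^*$.*

The vector $\omega^*$ is rational. With discrete covariates and suitable stratum sizes, the bound is attained by using $\omega^*$ in every stratum. The $O(N^{-2})$ rounding guarantee of XABI also extends to every horizon.

**Corollary 3.1.** *Without covariates, rounding each $N(1+\omega_t^*)/2$ to the nearest integer, with ties rounded up, gives a feasible assignment. Its value of $\operatorname{tr}M$ is within $Ln/N^2$ of the maximum over $\Omega$.*

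For $\ell\ge2$, the five-stage rollout of XABI fixes the first and last $\lfloor\ell/2\rfloor$ coordinates and solves the first-order conditions for the others. It is therefore $\omega^{(\lfloor\ell/2\rfloor)}$. Its stages do not overlap when $T\ge2\ell$.

**Proposition 3.1 (Range of the Five-Stage Formula).** *Let $\ell\ge2$ and $T\ge2\ell$. Put $n_\ell=(\ell+1)(\ell+2)/12$ for even $\ell$ and $n_\ell=(\ell+1)(\ell+3)/24$ for odd $\ell$. Then $\omega^{(\lfloor\ell/2\rfloor)}$ is optimal if $n>n_\ell+\ell/4+1$. If $n<n_\ell$, it is not optimal and $k<\lfloor\ell/2\rfloor$.*

**Example 3.1 (Short Panels).** For $\ell=4$ and $T=7$, Theorem 3.1 gives $k=1$ and

$$\omega^*=\big(-1,-\tfrac{23}{24},-\tfrac5{12},0,\tfrac5{12},\tfrac{23}{24},1\big).$$

The shares entering in periods $2,\dots,7$ are $(1,13,10,10,13,1)/48$. Entry has two peaks, so the optimal rollout need not be S-shaped.

For $T=\ell+2$, the solution is $\omega_t^*=-1+2(t-1)/L$, and $M(\omega^*)\mathbf 1=0$. In very short panels, maximizing the trace can thus leave the cumulative effect unidentified.

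### 3.4. Alternative Objectives

We begin with an obstruction to exact formulas.

**Proposition 3.2.** *For $T=4$ and $\ell=1$, no A-optimal rollout has all its coordinates expressible by radicals over $\mathbb Q$.*

We therefore look for explicit rollouts with small efficiency losses. In this subsection, $T\ge4\ell$, $\nu=T-2\ell$ and $\delta=\ell/n$. All implied constants are absolute.

Let $\omega^U$ spread adoption uniformly over the periods $\ell+1,\dots,T-\ell+1$. Define

$$\kappa=1-\frac1\nu-\frac{3(T-1)^2}{\nu(\nu^2-1)}.$$

Since $\nu\ge T/2$, we have $\kappa\ge0$ whenever $T\ge25$.

**Theorem 3.2 (A- and D-Criteria).** *Suppose $T\ge4\ell$ and $\kappa\ge0$. The D-efficiency of $\omega^U$ is at least $1-4(\ell-1)/\nu^2$, and its A-efficiency is at least $1-16(\ell-1)/\nu^2$. Under either criterion, the efficiency of $\omega^*$ is at most*

$$1-\frac{\lfloor\ell^2/4\rfloor}{Ln}+O(\ell/T^2).$$

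In particular, $\omega^U$ is exactly A- and D-optimal when $\ell=1$ and $T\ge8$.

For the cumulative effect, define

$$\Delta=\frac{n^3-\nu^3-\ell}{12n^2},\qquad h=\min_{u\in\{1,2,\dots\}}\Big(\frac un+\frac\Delta u\Big),\qquad \omega^C=\operatorname{clip}_{1-h}(\lambda).$$

Under $\omega^C$, a share $h/2$ is treated from the start and a share $h/2$ is never treated.

**Theorem 3.3 (Cumulative Effect).** *Suppose $T\ge4\ell$, and let $U=\sum_{s=1}^n\min\{|2s-n-1|/n,\,1-h\}^2$. Then*

$$U-\big(\tfrac23+9\delta\big)n\delta^3\ \le\ \Phi_C(M(\omega^C))\ \le\ \max_{\omega\in\Omega}\Phi_C(M(\omega))\ \le\ U .$$

*Moreover, $h=\sqrt\delta\,(1+O(\delta))$ and $U=\frac n3\big(1-3\delta+2\delta^{3/2}+O(\delta^2)\big)$. The efficiency of $\omega^C$ is $1-O(\delta^3)$, while that of $\omega^*$ is at most $1-2\delta^{3/2}+O(\delta^2)$.*

**Intuition.** Individual lags are estimated best from units whose whole transition is observed, which explains $\omega^U$. Transition periods say little about the cumulative effect, so it pays to keep some units from switching. Holding out a share $h$ gains about $3\delta h$ in relative precision and costs about $h^3$. The best trade-off is $h\approx\sqrt\delta$.

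## 4. Adaptive Experiments

Now suppose there are no covariates, $\ell\ge0$, and the experiment stops at a random time $\tilde T\in\{\ell+2,\dots,T_{\max}\}$. The maximal duration $T_{\max}$ is fixed as $N\to\infty$. Units are divided in advance into a fixed number of groups, possibly one, with sizes $N_g\to\infty$.

Fit the model by least squares to group $g$ through period $t\ge\ell+2$, and let $\hat\varepsilon_i$ be the residual vector of unit $i$. Put

$$\hat\sigma^2_{g,t}=\frac{\sum_{i\in g}\|\hat\varepsilon_i\|^2}{N_g(t-\ell-1)}.$$

Let $\hat\xi_{g,t}$ be a fixed continuous function of the group averages of $\|\hat\varepsilon_i\|^2$ and $\|\hat\varepsilon_i\|^4$.

**Definition 4.1.** A rule is *precision-guided* if its assignments and stopping time are determined by auxiliary randomness, independent of the errors, and by the answers to at most $K$ questions about past data of the form

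$$\text{is }\ \hat\sigma^2_{g,t}+w\,\hat\xi_{g,t}/\sqrt{N_g}\le c\,?$$

Here $K$ is fixed. The values $(g,t,w,c)$ may depend on $N$, the auxiliary randomness and earlier answers. All $|w|$ are bounded by an $O_p(1)$ function of the auxiliary randomness.

The PGAE algorithm of XABI, run with any fixed number of Monte Carlo draws, is such a rule. So is the version that uses the full sample for every decision and stops according to the estimated precision of the design actually run.

**Theorem 4.1.** *Consider a precision-guided rule, and let $\mathcal I=NM$ be computed from the realized design. Suppose that $\mathbb E\varepsilon_{it}^4<\infty$, and that the smallest eigenvalue of $\mathcal I$ tends to infinity uniformly over the designs the rule can produce. Suppose also that there is only one group, or that $\mathbb E\varepsilon_{it}^3=0$. Then the full-sample least squares estimator satisfies, for each group $g$,*

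$$\hat\sigma_{g,\tilde T}^{-1}\,\mathcal I^{1/2}(\hat{\boldsymbol\tau}-\boldsymbol\tau)\xrightarrow{d}\mathcal N(0,I_L).$$

*If group $g$ appears in no question, then $\sqrt{N_g}(\hat\sigma^2_{g,\tilde T}-\sigma^2)/\varsigma_{\tilde T}$ converges jointly with this vector to an independent standard normal, where*

$$\varsigma_t^2=\frac{1}{t-\ell}\Big(\operatorname{Var}(\varepsilon_{11}^2)+\frac{2\sigma^4}{t-\ell-1}\Big).$$

With one group, skewness is harmless because the weights in $\hat{\boldsymbol\tau}$ sum to zero across units in every period. To first order, the variance estimates weight all units equally, so the two are asymptotically uncorrelated.

## 5. Concluding Remarks

We have determined the trace-optimal treated fractions for all horizons and lags. The choice of objective matters: the A- and D-criteria favor a later start, while the cumulative effect favors a group that never switches. For these three objectives, our results are efficiency bounds for $T\ge4\ell$, and we do not solve shorter horizons. We also do not solve the integer problem when exact covariate balance is unattainable, or treat adaptive experiments with growing $T_{\max}$.

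# E-Companion

## EC.1. Proofs for the Trace Objective

### EC.1.1. Proof of Lemma 3.1

For $x\in\mathbb R^L$, let $Z_x$ be the $N\times n$ matrix with entries $\sum_jx_jz_{i,t-j}$. Then $x^\top\operatorname{Prec}(A)x$ is the weighted residual sum of squares from regressing $Z_x$ on the nuisance regressors. Let $\mathbf X$ and $\mathbf U$ be the covariate matrices. The Woodbury identity gives

$$y^\top(\sigma^2I+\mathbf U\Sigma_v\mathbf U^\top)^{-1}y=\min_v\big\{\sigma^{-2}\|y-\mathbf Uv\|^2+v^\top\Sigma_v^{-1}v\big\}.$$

Writing $P_N$ for centering across units, we obtain

$$\sigma^2x^\top\operatorname{Prec}(A)x=\min_{B,V}\big\{\|P_N(Z_x-\mathbf XB-\mathbf UV)P\|_F^2+\sigma^2\operatorname{tr}(V^\top\Sigma_v^{-1}V)\big\}.$$

The value at $B=0$, $V=0$ is $Nx^\top Mx$, which proves the inequality. By convexity, this point is a minimizer exactly when $[\mathbf X\ \mathbf U]^\top P_NZ_xP=0$.

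That condition holds for all $x$ exactly when $\sum_i(\mathbf X_i-\bar{\mathbf X},\mathbf u_i-\bar{\mathbf u})z_{it}$ is constant on every window. Any two consecutive periods share a window, so this is balance. Finally, a positive semidefinite matrix vanishes exactly when its trace does. ∎

### EC.1.2. Proof of Theorem 3.1 and Corollary 3.1

**Step 1: A least squares problem.** For $s<t$, the difference $z_t-z_s$ takes values in $\{0,2\}$. Its variance is therefore $1-(\omega_t-\omega_s-1)^2$. Since $\|Py\|^2=n^{-1}\sum_{s<t}(y_t-y_s)^2$,

$$\operatorname{tr}M(\omega)=\frac{L(n-1)}2-\frac{Q(\omega)}n,\qquad Q(\omega)=\sum_{s<t}w_{st}(\omega_t-\omega_s-1)^2 .$$

As $w_{t,t+1}>0$, the function $Q$ is strictly convex modulo constant vectors.

The windows containing $t$ are those with $\max(1,t-n+1)\le j\le\min(t,L)$. For each of them, $\sum_{s\in W_j}\operatorname{sgn}(t-s)=2t-2j-n+1$. The average of this quantity over those $j$ is $nd_t$. Hence

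$$\partial_tQ=2nw_{tt}\big(\omega_t-(\Pi\omega)_t-d_t\big). \tag{EC.1}$$

Thus (3.2) describes the minimizer of $Q$ with the outer coordinates fixed. It is unique, and it is antisymmetric by symmetry of $Q$. The same computation shows that $\lambda=d+\Pi\lambda$, so $\lambda$ minimizes $Q$ on $\mathbb R^T$.

**Step 2: The order constraints can be dropped.** By (EC.1), the minimizers of $Q$ on the cube $[-1,1]^T$ are exactly the solutions of

$$\omega=\operatorname{clip}_1(d+\Pi\omega). \tag{EC.2}$$

Let $\bar\omega_j$ be the mean of $\omega$ on $W_j$. If $\omega$ is nondecreasing, so is $\bar\omega_j$. The number $(\Pi\omega)_t$ averages $\bar\omega_j$ over an interval whose endpoints are nondecreasing in $t$, so $\Pi\omega$ is nondecreasing too. Also, $\Pi$ preserves antisymmetry, and $d$ is nondecreasing and antisymmetric.

The right side of (EC.2) therefore maps the antisymmetric elements of $\Omega$ into themselves. Brouwer's theorem gives a fixed point $\omega^*$ in this set. It minimizes $Q$ on the cube, and hence on $\Omega$.

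Suppose $\omega_1^*>-1$. Then $\omega^*$ is interior to the cube and minimizes $Q$ on $\mathbb R^T$. Antisymmetry forces $\omega^*=\lambda$, which contradicts $\lambda_1=-(n+\ell-1)/n\le-1$. So $\omega_1^*=-1$ and $\omega_T^*=1$. Two minimizers differ by a constant vector, and no nonzero shift of $\omega^*$ is feasible. This proves uniqueness.

Let $k$ be the number of coordinates equal to $-1$. Then $1\le k\le T/2$, and (EC.2) gives $\omega^*=\omega^{(k)}$.

**Step 3: A comparison principle.** For $s\le t\le T/2$, counting windows gives

$$w_{st}=\big(L-(L-s)_+-(t-n)_+\big)_+,$$
$$w_{t,T+1-s}=w_{s,T+1-t}=\big(L-(L-s)_+-(L-t)_+\big)_+ .$$

Since $t-n\le L-t$, we have $\tilde\Pi_{ts}:=\Pi_{ts}-\Pi_{t,T+1-s}\ge0$ for all $s,t\le T/2$. The row sums of $\tilde\Pi$ are at most one.

Fix $r$, and let $e=\omega^*-\omega^{(r)}$. This vector is antisymmetric, and $e_t\ge0$ for $t\le r$. For $r<t\le T/2$ we have $\omega_t^*\le0$, so (EC.2) gives $\omega^*_t\ge d_t+(\Pi\omega^*)_t$. Therefore

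$$e_t\ge(\Pi e)_t=\sum_{s\le T/2}\tilde\Pi_{ts}e_s .$$

Suppose $\min_{t\le T/2}e_t<0$, and take the largest $t\le T/2$ attaining this minimum. The last inequality forces row $t$ of $\tilde\Pi$ to sum to one, so that $\Pi_{ts}=0$ for $s>T/2$. It also forces $e_s=e_t$ whenever $\Pi_{ts}>0$. Since $\Pi_{t,t+1}>0$, this contradicts the choice of $t$.

Hence $\omega_t^{(r)}\le\omega_t^*$ for $t\le T/2$, with equality when $r=k$. This proves (a). For $r<k$ it gives $\omega^{(r)}_{r+1}\le-1$, while $\omega^{(k)}_{k+1}>-1$. This identifies $k$.

**Step 4: The shape of the solution.** Suppose $t$ is the least index with $k<t<T-k$ and $\omega_t^*=\omega_{t+1}^*$. Both $d$ and $\Pi\omega^*$ are nondecreasing, so neither changes from $t$ to $t+1$. The equality $d_t=d_{t+1}$ means $n\le t<L$. In that range,

$$0=(\Pi\omega^*)_{t+1}-(\Pi\omega^*)_t=(\bar\omega^*_{t+1}-\bar\omega^*_{t-n+1})/n .$$

So $\omega^*$ is constant on $\{t-n+1,\dots,t+n\}$. Then $\omega^*_{t-1}=\omega^*_t>-1$, contradicting minimality. The first and last increments are positive by the definition of $k$.

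If $\ell<t\le T-\ell$, every window contains $t$. Antisymmetry gives $(\Pi\omega^*)_t=0$, so $\omega_t^*=d_t=\lambda_t$. This proves (b). Part (c) follows from Lemma 3.1.

**Step 5: Rounding.** Rounding preserves order. It changes $\omega^*$ by a vector $e$ with $|e_t|\le1/N$, and $e_t=0$ where $|\omega_t^*|=1$. At all other coordinates, $\partial_tQ(\omega^*)=0$. The loss is therefore $\sum_j\|P(e_t)_{t\in W_j}\|^2\le Ln/N^2$. ∎

### EC.1.3. Proof of Proposition 3.1

Assume $n\ge\ell$. For $1\le t\le\ell$, put $u_t=n(1+\omega_t^*)$. For $0\le t\le L$, put

$$S_t=n\sum_{j\le t}\bar\omega_j^*,\qquad y_t=S_t+t(L-t).$$

The $\bar\omega_j^*$ are nondecreasing and sum to zero. So $S_t\le0$ and $y_0=y_L=0$. Equation (EC.2) and the identity $\omega^*_{t+n}=-\omega^*_{L-t}$ give, for $1\le t\le\ell$,

$$u_t=(2t-L+y_t/t)_+,\qquad y_{t+1}-2y_t+y_{t-1}=-(u_t+u_{L-t})/n .$$

Thus $y$ is concave, nonnegative and symmetric about $L/2$. We record for later use, also for $\ell=1$, that

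$$(2t-L)_+\le u_t\le t. \tag{EC.3}$$

Now let $\ell\ge2$, $m=\lfloor\ell/2\rfloor$, $\epsilon=L-2m\in\{1,2\}$ and $\eta=y_m/(\epsilon m)$. Since $u_\ell>0$, we have $y_t>0$ for $1\le t\le\ell$. So $u_{m+1}>0$ and $k\le m$. The rollout $\omega^{(m)}$ is optimal exactly when $u_m=0$, that is, when $\eta\le1$.

Summing the difference equation gives

$$ny_m=\sum_{s=1}^ms(u_s+u_{L-s})+(\epsilon-1)m\,u_{m+1},$$

where

$$u_s+u_{L-s}=\max\{L-2s,\ y_s/s\}+y_s/(L-s).$$

Direct summation gives $\sum_{s\le m}s(L-2s)=\epsilon m\,n_\ell$. Hence $n\eta\ge n_\ell$, and $n<n_\ell$ implies $\eta>1$.

Conversely, suppose $\eta>1$. For $1\le s\le m$ we have $s(L-2s)\ge\epsilon m$, by concavity in $s$. So $y_s\le y_m\le\eta s(L-2s)$. Also $\sum_{s\le m}s/(L-s)\le m/2$. When $\epsilon=2$, concavity of $y$ gives $mu_{m+1}=my_{m+1}/(m+1)\le y_m$. Substituting these bounds yields $ny_m\le y_m(n_\ell+m/2+1)$, so $n\le n_\ell+\ell/4+1$. ∎

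## EC.2. Proofs for the Alternative Objectives

The reflection $\omega_t\mapsto-\omega_{T+1-t}$ reverses the rows and columns of $M$. It therefore preserves all four objectives.

### EC.2.1. Proof of Proposition 3.2

By concavity, the average of an A-optimal rollout and its reflection is A-optimal. Write this average as $(-\alpha,-\beta,\beta,\alpha)$, and put $d=\alpha+\beta-1$ and $e=3\beta-\alpha$.

If $Zx\in\mathbb R^3$ has increments $(2u,2v)$, then $\|PZx\|^2=\frac23\{3(u+v)^2+(u-v)^2\}$. The pair $(u,v)$ equals $(x_1,0)$, $(x_0,x_1)$, $(0,x_0)$ or $(0,0)$. The respective probabilities are $(\alpha-\beta)/2$, $\beta$, $(\alpha-\beta)/2$ and $1-\alpha$. Taking $x=(1,\pm1)$ shows that the eigenvalues of $3M$ are

$$\Lambda_+=2-d+e-3d^2,\qquad \Lambda_-=3+3d-e-e^2 .$$

Where both are positive, $1/\Lambda_++1/\Lambda_-$ is strictly convex. With $q=\Lambda_-/\Lambda_+$, its stationarity conditions are $1+6d=3/q^2$ and $1+2e=q^2$. These values of $d$ and $e$ give

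$$\Lambda_+=\frac{(q^2+3)(6q^4+q^2-3)}{12q^4},\qquad \Lambda_-=\frac{(q^2+3)(2+3q^2-q^4)}{4q^2}.$$

The requirement $\Lambda_-=q\Lambda_+$ becomes

$$f(q):=3q^5+6q^4-9q^3+q^2-6q-3=0 .$$

There is a root in $(1,\sqrt2)$. At that root, $\Lambda_\pm>0$, $d\in(1/12,1/3)$ and $e\in(0,1/2)$. Hence $\beta=(1+d+e)/4$ and $\alpha=(3+3d-e)/4$ satisfy $0<\beta<\alpha<1$. This point is therefore the unique antisymmetric optimum. Since $q^2=1+2e$, it remains to show that $q$ is not expressible by radicals.

Suppose $f$ has a nontrivial factorization over $\mathbb Z$. Since $f\equiv q^2\pmod3$, both factors reduce to monomials. The factor with constant term $\pm1$ reduces to a constant, so its leading coefficient is $\pm3$. The other factor can then be taken monic, and it has degree two. Thus

$$f=(q^2+3aq+3\epsilon)(3q^3+bq^2+cq-\epsilon),\qquad \epsilon=\pm1 .$$

Comparing coefficients gives $b=6-9a$, $c=a-2\epsilon$ and $27a^2-19a=9+7\epsilon$. The last equation has no integer solution, so $f$ is irreducible.

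The signs of $f$ at $-4,-1,0,2$ alternate. Descartes' rule, applied to

$$(q^2+3)f=3q^7+6q^6+19q^4-33q^3-18q-9,$$

allows at most three real roots. So $f$ has exactly three. Its Galois group contains a five-cycle and a transposition, and is thus $S_5$, which is not solvable. ∎

### EC.2.2. A Cyclic Representation

From now on $T\ge4\ell$, so $\nu\ge2\ell$ and $\delta\le1/3$. Index adoption times by $a=A-L\in\{-\ell,\dots,n\}$. Call $a$ *interior* if $0\le a\le\nu$, and let $J(a)$ be its distance from that range. Reflection maps $a$ to $\nu-a$.

Define $\mu\in\mathbb R^n$ by $\mu_s=(2s-n-1)/n$, and let $v=\|\mu\|^2=(n^2-1)/(3n)$. For an integer $u$, let $\zeta(u)_s=\operatorname{sgn}(s-u-\frac12)$ and $\psi(u)=P\zeta(u)-\mu$. Put $F_a=[\psi(a),\dots,\psi(a+\ell)]$. Since $F_a=PZ-\mu\mathbf 1^\top$,

$$M=\mathbb E[F_a^\top F_a]-\bar F^\top\bar F,\qquad \bar F=\mathbb EF_a . \tag{EC.4}$$

Let $S$ be the cyclic shift on $\mathbb R^n$. Direct substitution shows that $\psi(u)=-S^u\mu$ for $0\le u\le n$, and $\psi(u)=-\mu$ otherwise. For interior $a$, we therefore have $F_a=S^aF_0$ and

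$$F_a^\top F_a=\Gamma:=F_0^\top F_0 .$$

The matrix $\Gamma$ is symmetric Toeplitz, so it is invariant under reflection.

Let $r=F_0x$ and $\chi=\mathbf 1^\top x$. Set $r_0=r_n$, and $x_j=0$ for $j>\ell$. Then

$$r_{j+1}-r_j=2(x_j-\chi/n),\qquad 0\le j<n. \tag{EC.5}$$

Cyclic differencing has norm at most two, so $\|r\|^2\ge\|x\|^2-\chi^2/n$. Thus

$$\Gamma\succeq\frac{\nu-1}{n}I . \tag{EC.6}$$

By (EC.5) and a dimension count, the range $\mathcal V$ of $F_0$ consists of all zero-sum vectors that are affine on $\{\ell+1,\dots,n\}$.

Define $x^*$ by $x_0^*=x_\ell^*=(\nu+1)/(2n)$ and $x_j^*=1/n$ for $0<j<\ell$. Its entries sum to one, and $\|x^*\|^2\le\max_jx_j^*\le1/2$. By (EC.5), the vector $r^*=F_0x^*$ vanishes for $s\le\ell$ and equals $(n+\ell+1-2s)/n$ for $s>\ell$. It follows that

$$\Gamma x^*=\gamma\mathbf 1,\qquad \gamma=\|r^*\|^2=\frac{\nu(\nu^2-1)}{3n^2}=v-4\Delta . \tag{EC.7}$$

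### EC.2.3. Proof of Theorem 3.2

**Step 1: Non-interior adoption loses information.** We claim that, for every $a$,

$$\operatorname{tr}(\Gamma^{-1}F_a^\top F_a)\le L-\kappa J(a),\qquad \operatorname{tr}(\Gamma^{-2}F_a^\top F_a)\le\operatorname{tr}\Gamma^{-1}-\tfrac12\kappa J(a). \tag{EC.8}$$

Equality holds for interior $a$. By reflection, it suffices to treat $a=-J$ with $1\le J\le\ell$.

Let $r=F_0x$, and let $c$ be its mean on $\{\ell+1,\dots,n\}$. Continue its affine part beyond $n$ by setting

$$r_{n+s}=c-\theta_s\chi,\qquad \theta_s=(n-\ell-1+2s)/n .$$

Then $F_{-J}x$ is the centered version of $(r_{J+1},\dots,r_{n+J})$. Hence

$$\|F_{-J}x\|^2\le\|r\|^2-\sum_{s=1}^J\big\{r_s^2-(c-\theta_s\chi)^2\big\}. \tag{EC.9}$$

Here $0<\theta_s\le\theta:=(T-1)/n$, and $\kappa=1-1/\nu-\theta^2/\gamma$. In particular, $\kappa\ge0$ implies $\gamma\ge1$ and $1/\nu+1/\gamma\le1$.

First let $x$ be random with mean zero and covariance $\Gamma^{-1}$. The covariance of $r$ is then the orthogonal projector onto $\mathcal V$. Write $\mathbf e_s$ for coordinate vectors. For $s\le\ell$,

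$$r_s=\langle r,P\mathbf e_s\rangle,\qquad c=-\frac1\nu\sum_{s'\le\ell}r_{s'},\qquad \chi=\frac{\langle r,r^*\rangle}{\gamma}.$$

The vectors $P\mathbf e_s$ lie in $\mathcal V$ and are orthogonal to $r^*$. So $(r_1,\dots,r_\ell)$ has covariance $I-\mathbf 1\mathbf 1^\top/n$ and is uncorrelated with $\chi$. Also $\mathbb Ec^2=1/\nu-1/n$ and $\mathbb E\chi^2=1/\gamma$. Each summand in (EC.9) has expectation $1-1/\nu-\theta_s^2/\gamma\ge\kappa$, which proves the first claim.

Next let $x$ have covariance $\Gamma^{-2}$, so that $\xi=\Gamma x$ has identity covariance. Since $\psi(s-1)-\psi(s)=2P\mathbf e_s$,

$$r_s=\frac{\xi_{s-1}-\xi_s}2,\qquad c=\frac{\xi_\ell-\xi_0}{2\nu},\qquad \chi=\frac{x^{*\top}\xi}{\gamma}.$$

Again $c$ and $\chi$ are uncorrelated. Each summand has expectation at least $\frac12(1-\nu^{-2}-\theta^2\gamma^{-2})\ge\kappa/2$. This proves (EC.8).

We also need the trace of $\Gamma^{-1}$. By (EC.5),

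$$2(x-\chi x^*)=(r_1-c,\ r_2-r_1,\ \dots,\ r_\ell-r_{\ell-1},\ c-r_\ell).$$

Using the covariances from the first case, we get

$$\operatorname{tr}\Gamma^{-1}=\frac\ell2+\frac1{2\nu}+\frac{\|x^*\|^2}{\gamma}\in\Big[\frac\ell2,\frac L2\Big].$$

**Step 2: An upper bound for every rollout.** The arithmetic–geometric mean and Cauchy–Schwarz inequalities give

$$\frac{\Phi_D(M)}{\Phi_D(\Gamma)}\le\frac{\operatorname{tr}(\Gamma^{-1}M)}L,\qquad \frac{\Phi_A(M)}{\Phi_A(\Gamma)}\le\frac{\operatorname{tr}(\Gamma^{-2}M)}{\operatorname{tr}\Gamma^{-1}}.$$

By (EC.4) and (EC.8), both criteria satisfy

$$\Phi(M(\omega))\le\Phi(\Gamma)\big(1-\kappa\,\mathbb EJ(a)/L\big)\le\Phi(\Gamma). \tag{EC.10}$$

**Step 3: The uniform rollout.** Let $\bar S=(\nu+1)^{-1}\sum_{a=0}^\nu S^a$. Then

$$M(\omega^U)=\Gamma^{1/2}(I-E)\Gamma^{1/2},\qquad E=\Gamma^{-1/2}F_0^\top\bar S^\top\bar SF_0\Gamma^{-1/2}.$$

The $n$ cyclic shifts of a zero-sum vector $r$ add to zero, and $\bar S$ omits $\ell-1$ of them. So $\|\bar Sr\|\le\frac{\ell-1}{\nu+1}\|r\|$, and $0\preceq E\preceq I/4$. If $\ell=1$, then $E=0$. Assume $\ell\ge2$.

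The trace of $E$ is the sum of $\|\bar Sr\|^2$ over an orthonormal basis of $\mathcal V$. The zero-sum vectors supported on $\{1,\dots,\ell\}$ form a subspace of codimension two in $\mathcal V$. It contributes at most

$$\sum_{s\le\ell}\|\bar SP\mathbf e_s\|^2=\ell\Big(\frac1{\nu+1}-\frac1n\Big)\le\frac{\ell(\ell-1)}{\nu^2}.$$

Each remaining dimension contributes at most $(\ell-1)^2/\nu^2$. Hence $\operatorname{tr}E\le3\ell(\ell-1)/\nu^2$, and

$$\det(I-E)^{1/L}\ge\exp\Big(-\frac{4\operatorname{tr}E}{3L}\Big)\ge1-\frac{4(\ell-1)}{\nu^2}.$$

Moreover, $(I-E)^{-1}\preceq I+\frac43E$, and (EC.6) gives $\Gamma^{-1}\preceq2I$. Therefore

$$\operatorname{tr}M(\omega^U)^{-1}\le\operatorname{tr}\Gamma^{-1}+\tfrac83\operatorname{tr}E\le\Big(1+\frac{16(\ell-1)}{\nu^2}\Big)\operatorname{tr}\Gamma^{-1}.$$

Together with (EC.10), these inequalities prove both efficiency bounds.

**Step 4: The trace-optimal rollout.** Under $\omega^*$, antisymmetry and (EC.3) give

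$$\mathbb EJ(a)=\sum_{t\le\ell}(1+\omega_t^*)\ge\lfloor\ell^2/4\rfloor/n .$$

Insert this in (EC.10), and use Step 3 together with $\kappa=1-O(1/T)$. ∎

### EC.2.4. Proof of Theorem 3.3

**Step 1: The non-switching share.** The definition of $h$ says that $\max_{u\in\mathbb Z}(hu-u^2/n)=\Delta$. Completing the square gives

$$\frac{4\Delta}n\le h^2\le\frac{4\Delta}n+\frac1{n^2},\qquad \frac{4\Delta}{n}=\delta(1-\delta)+\frac{\delta(\delta^2-n^{-2})}3<\frac14 . \tag{EC.11}$$

Since $n\ge3$, it follows that

$$\delta\le h\le\tfrac12+\tfrac1{2n}\le\tfrac23\le1-\delta .$$

Let $c=\operatorname{clip}_{1-h}(\mu)$ and $b=c-\mu$, so that $U=\|c\|^2$. The vector $b$ is antisymmetric, with $b_s=(h-(2s-1)/n)_+$ for $s\le n/2$. Its partial sums $B(u)=\sum_{s\le u}b_s$ have maximum $\Delta$, and $\|b\|_1=2\Delta$. Since $\langle c,b\rangle=-(1-h)\|b\|_1$, expanding $v=\|c-b\|^2$ gives

$$U=hv+(1-h)\gamma-\|b\|^2 . \tag{EC.12}$$

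**Step 2: The upper bound.** By (3.1), it suffices to show that $\|F_ax^*-b\|^2\le U$ for every $a$.

For interior $a$, use $\langle\zeta(u),b\rangle=-2B(u)$ and (EC.7):

$$\|F_ax^*-b\|^2=\gamma+4\sum_jx_j^*B(a+j)+2\langle\mu,b\rangle+\|b\|^2\le\|\mu+b\|^2=U .$$

By reflection, the only remaining case is $a=-J$ with $1\le J\le\ell$. Put $H_s=\sum_{j\ge s}x_j^*$. Then $H_s=\frac12+\frac{L-2s}{2n}$ for $1\le s\le\ell$, and $H_s=0$ for $s>\ell$. Define $G\in\mathbb R^n$ by $G_s=H_{s+J}$, and let $\bar G$ be its mean. Then $F_ax^*-b=-2PG-c$, so

$$\|F_ax^*-b\|^2-U=4\sum_sG_s(G_s-\bar G+c_s).$$

If $G_s>0$, then $s\le\ell-J$ and $c_s=\max(\mu_s,h-1)$. For these $s$,

$$G_s+\mu_s\le H_s+\mu_s=-\frac12+\frac{\ell-1+2s}{2n}\le0 .$$

Also $G_s\le H_1-J/n$ and $\bar G\ge(\ell/2-J)/n$, so

$$G_s-\bar G\le\frac12-\frac1{2n}\le1-h .$$

Every summand is therefore nonpositive.

**Step 3: The lower bound.** Since $h\ge\delta$, the rollout $\omega^C$ puts total mass $h$ on $a\in\{-\ell,n\}$ and the rest on interior values. Each interior value has mass at most $1/n$.

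Write $x=x^*+y$ with $\mathbf 1^\top y=0$. The vector $g=\sum_jy_j\zeta(j)$ is supported on $\{1,\dots,\ell\}$, and $F_0y=Pg$. Put $e=\bar Fx^*$. By (EC.4) and (EC.7),

$$x^\top M(\omega^C)x=hv+(1-h)\big(\gamma+\|Pg\|^2\big)-\|e+\bar Fy\|^2 .$$

We have $\|\bar Fy\|\le(1-h)\|Pg\|$ and $\|Pg\|^2\ge(1-\delta)\|g\|^2$. Also $h(1-h)\ge\delta(1-\delta)$. Using (EC.12), we obtain

$$x^\top M(\omega^C)x\ge U-\big(\|e\|^2-\|b\|^2\big)+\delta(1-\delta)^2\|g\|^2-2\langle e,\bar Fy\rangle . \tag{EC.13}$$

Let $q_s=|\mu_s|-(1-h)$, so that $|b_s|=(q_s)_+$. Note that $\lambda_{\ell+s-j}=\mu_s+(\ell-2j)/n$. Since $x^*$ is symmetric and $\delta\le1-h$,

$$|e_s|=\sum_jx_j^*\big(q_s+(\ell-2j)/n\big)_+ .$$

Thus $|e_s|=|b_s|$ unless $|q_s|<\delta$, which happens for at most $2\ell$ indices. At those indices, convexity gives $|e_s|\le(q_s+\delta)/2\le\delta$, and hence $e_s^2-b_s^2\le\delta^2/3$. Therefore

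$$\|e\|^2-\|b\|^2\le\tfrac23\ell\delta^2 .$$

Next, $\bar Fy=P\bar g$, where $\bar g_s=\sum_jy_j\omega^C_{\ell+s-j}$. The vector $\bar g$ is a combination of distinct shifts of $g$ with weights in $[0,1/n]$. So $|\bar g_s|\le\sqrt\ell\,\|g\|/n$. Moreover, $\bar g_s=0$ when $q_s\ge\delta$, while $e_s=0$ when $q_s\le-\delta$. Hence

$$|\langle e,\bar Fy\rangle|=|\langle e,\bar g\rangle|\le2\delta^2\sqrt\ell\,\|g\| .$$

Minimizing the resulting bound in (EC.13) over $\|g\|$ gives

$$\Phi_C(M(\omega^C))\ge U-\tfrac23\ell\delta^2-\frac{4\ell\delta^3}{(1-\delta)^2}\ge U-\big(\tfrac23+9\delta\big)n\delta^3 .$$

Since $U\ge(1-h)^2v\ge v/9$, the efficiency is $1-O(\delta^3)$.

**Step 4: Expansions.** Since $1/n\le\delta$, (EC.11) gives $h=\sqrt\delta\,(1+O(\delta))$. Comparison with an integral gives $\|b\|^2=nh^3/3+O(h^2)$. Substituting these in (EC.12) gives the expansion of $U$.

Under $\omega^*$, the non-interior mass is $1+\omega_\ell^*\le\delta$, by (EC.3). Also $\|F_ax^*\|^2\le v$ for all $a$, because each column of $F_a$ has squared norm $v$. Hence

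$$\Phi_C(M(\omega^*))\le\gamma+\delta(v-\gamma)=\tfrac n3\big(1-3\delta+O(\delta^2)\big).$$

Comparing this with Step 3 proves the last claim. ∎

## EC.3. Proof of Theorem 4.1

Condition on the auxiliary randomness. It suffices to prove convergence for every sequence of deterministic rules with bounded $|w|$. That gives uniformity over such rules, and the auxiliary randomness can then be integrated out.

A deterministic rule is a binary tree with at most $2^K$ leaves. Each leaf specifies a nonrandom design and duration. The rule reaches a leaf exactly when the questions on its path, evaluated under that leaf's design, have the prescribed answers. Fix a sequence of leaves, call this event $\mathcal E_N$, and compute all statistics below under the leaf's design.

**Step 1: The variance estimates.** Let $P_t\varepsilon_i$ be the centered error vector of unit $i$ over periods $\ell+1,\dots,t$. The residual matrix of group $g$ equals $(P_t\varepsilon_i)_{i\in g}$ minus its orthogonal projection $D$ onto a nonrandom space of dimension at most $T_{\max}+L$. Hence $\mathbb E\|D\|_F^2=O(1)$. By the Pythagorean theorem,

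$$\sqrt{N_g}(\hat\sigma^2_{g,t}-\sigma^2)=G_{g,t}+o_p(1),$$

where

$$G_{g,t}=\frac1{\sqrt{N_g}}\sum_{i\in g}q_t(\varepsilon_i),\qquad q_t(\varepsilon_i)=\frac{\|P_t\varepsilon_i\|^2}{t-\ell-1}-\sigma^2 .$$

The variable $q_t(\varepsilon_i)$ is a centered sample variance, so its variance is $\varsigma_t^2>0$. The bound on $D$, Minkowski's inequality and the law of large numbers also show that $\hat\xi_{g,t}$ converges in probability to a constant.

**Step 2: Asymptotic independence.** Let $Z_i$ be the regressor matrix of unit $i$, and let $\bar Z$ be its average over units. Then

$$V:=\sigma^{-1}\mathcal I^{1/2}(\hat{\boldsymbol\tau}-\boldsymbol\tau)=\sum_iC_i\varepsilon_i,\qquad C_i=\sigma^{-1}\mathcal I^{-1/2}(Z_i-\bar Z)^\top P .$$

We have $\operatorname{Var}(V)=I_L$, $\max_i\|C_i\|\to0$ and $\sum_iC_i=0$. Furthermore,

$$\operatorname{Cov}(V,G_{g,t})=N_g^{-1/2}\Big(\sum_{i\in g}C_i\Big)\operatorname{Cov}\big(\varepsilon_1,q_t(\varepsilon_1)\big).$$

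The sum vanishes if there is one group. The last factor is a multiple of $\mathbb E\varepsilon_{11}^3$. So the covariance is zero under either hypothesis.

The vector $(V,G)$ is a sum of uniformly small matrices applied to i.i.d. square-integrable vectors, and the squared norms of these matrices have bounded sum. The Lindeberg–Feller theorem therefore gives a Gaussian limit in which $V$ is standard normal and independent of $G$. Different groups' components of $G$ are also independent.

**Step 3: Summing over leaves.** Pass to a subsequence along which the duration, the indices $(g,t)$ and the prescribed answers are constant. We may also assume that each $w$ converges and that each $\sqrt{N_g}(c-\sigma^2)$ converges in $[-\infty,\infty]$.

Each limiting coordinate of $G$ has a density. So, up to an event of vanishing probability, $\mathcal E_N$ is a fixed intersection of half-spaces in the queried coordinates of $G$, whose boundary has limiting probability zero. For every rectangle $R$,

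$$\Pr(\mathcal E_N,\ V\in R)-\Pr(\mathcal E_N)\Pr\big(\mathcal N(0,I_L)\in R\big)\to0 .$$

Every subsequence has a further subsequence of this kind, so the convergence holds along the whole sequence. The argument is unchanged if $V$ is augmented by $G_{g,t}/\varsigma_t$, for an unqueried group $g$ and the leaf's final period $t$.

Summing over the at most $2^K$ leaves gives the limits with $\sigma$ in place of its estimate. By Step 1 and the same finite union, $\hat\sigma_{g,\tilde T}\to\sigma$ in probability. Slutsky's theorem completes the proof. ∎
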